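\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\mm}{{\mathbf m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Positivity on blown-up projective spaces]{Positivity of divisors on blown-up projective spaces: the optimal number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumitrescu and Postinghel gave a numerical criterion for $l$-very ampleness on the blow-up of $\PP^n$ in at most $2n$ general points. We study the largest number of very general points for which it holds. For $n\ge3$ this number is exactly $\binom{n+1}{2}$ if $l=0$ and exactly $2^n$ if $2l\ge n-2$. In the remaining cases we compute it asymptotically as $n\to\infty$, uniformly in $l$, except that a factor $2$ is left undecided for $O(\sqrt n)$ values of $l$. We also prove the criterion for any number of points under bounds on the coefficients.
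\end{abstract}

\maketitle

\section*{Introduction}

Ampleness of a divisor is a numerical property. Global generation, very ampleness and, more generally, $l$-very ampleness concern the sections of the divisor itself rather than those of a large multiple, and intersection numbers seldom suffice to decide them. It is therefore natural to ask how far a given numerical criterion for them extends.

Let $X_s$ be the blow-up of $\PP^n$ in $s$ very general points, and let $D=dH-\sum m_iE_i$. If $D$ is $l$-very ample, then $m_i\ge l$ and $d-m_i-m_j\ge l$ for all $i\ne j$. Dumitrescu and Postinghel \cite[Theorem 2.2]{DP} obtained the converse when $s\le 2n$, or when $\sum m_i\le nd+b_l$ for a certain integer $b_l<n$. The same inequalities with $l=0$ are known to define the nef cone for as many as $2^n$ points \cite{CLO,DP}.

This paper studies the largest number $\sigma(n,l)$ of points for which the converse holds. Counting parameters suggests comparing it, for $l\ge1$, with
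$$
\tau(n,l):=\inf_{m\ge l}\ \binom{n+2m+l}{n}\Big/\binom{n+m-1}{n}\ \le\ 2^n .
$$
In Theorem \ref{threshold} we prove that, for $n\ge3$,
$$
\sigma(n,0)=\binom{n+1}{2},\qquad \sigma(n,l)=2^n\quad\text{if } 2l\ge n-2,
$$
and that, as $n\to\infty$ and uniformly in $l\ge1$,
$$
(1-o(1))\min\{\tau(n,l),2^{n-1}\}\le\sigma(n,l)\le(1+o(1))\,\tau(n,l).
$$
This gives $\sigma\sim\tau$ outside the range $n-7\sqrt n<2l<n-2$. In that range we determine $\sigma$ only up to a factor $2+o(1)$. We do not obtain its exact value for $2\le 2l\le n-3$.

The lower bounds come from two results valid for any $s$. Theorem \ref{main1} replaces the bound of order $nd$ on $\sum m_i$ by one that ranges from $\frac12\binom{n+1}{2}d$ for $l=0$ to $2^{n-1}(d-l)$ for $2l\ge n-2$, and both of these are sharp. It is proved by specializing the points to a complete intersection of quadrics. Theorem \ref{main2} gives the criterion as soon as $D$ stays effective when a few multiplicities are raised. Its main tool is differentiation with respect to the points, in the spirit of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The upper bound combines generic initial ideals with the stationarity argument of \AA dlandsvik \cite{Ad} and Nenashev \cite{Ne}, see also \cite{BC}.

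The paper is organized in four sections. Section \ref{prel} fixes the notation. Section \ref{lva} contains Theorems \ref{main1} and \ref{main2}, and Section \ref{optimal} contains the estimates for $\sigma(n,l)$. Section \ref{other} treats semi-ampleness and Fujita's conjectures.

\section{Preliminary results}\label{prel}

We work over $\CC$. Throughout, $n\ge3$, $s\ge2$, $l\ge0$ and $a_+=\max\{a,0\}$.

\subsection{The blow-up of $\PP^n$}
A configuration $p=(p_1,\dots,p_s)$ of points of $\PP^n$ is \emph{very general} if its $ns$ affine coordinates are algebraically independent over $\QQ$. Let $X_s$ be the blow-up in such a configuration, $H$ the hyperplane class and $E_i$ the exceptional divisors. We write
$$D=dH-\sum_{i=1}^s m_iE_i .$$
For a fixed $D$, the properties studied in Section \ref{lva} are constructible conditions on $p$ defined over $\QQ$. So they hold for very general points if and only if they hold for general points.

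For $\mm=(m_1,\dots,m_s)$ and a configuration $q$, let $\ls(\mm;q)$ be the vector space of forms of degree $d$ with multiplicity at least $m_i$ at $q_i$. These spaces form a vector bundle over the open set of configurations where their dimension is minimal. We denote by $\mathbf e_i$ the $i$th unit vector.

\begin{lemma}\label{diff}
If $F_q\in\ls(\mm;q)$ depends holomorphically on $q$, then its derivative with respect to a coordinate of $q_i$ lies in $\ls(\mm-\mathbf e_i;q)$.
\end{lemma}
\begin{proof}
For each $j$, differentiate the Taylor expansion $F_q=\sum_{|\alpha|\ge m_j}c_\alpha(q)(x-q_j)^\alpha$.
\end{proof}

\subsection{Fat points}
We identify an effective $0$-cycle $\sum a_xx$ on a smooth variety with the subscheme defined by $\prod\mathfrak m_x^{a_x}$, and we call $\sum a_x$ its \emph{weight}. A finite subscheme of $\PP^n$ is \emph{$e$-independent} if it imposes independent conditions on forms of degree $e$. This property passes to subschemes.

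\begin{theorem}[Segre's bound, Nagel--Trok \cite{NT}]\label{segre}
An effective $0$-cycle $\sum a_xx$ on $\PP^n$ is $e$-independent if $\sum_{x\in\Lambda}a_x\le e\dim\Lambda+1$ for every linear subspace $\Lambda$ of positive dimension.
\end{theorem}

In particular, cycles of weight at most $e+1$ are $e$-independent.

\section{$l$-very ample divisors on $X_s$}\label{lva}

\begin{definition}[cf. \cite{BFS}]
A divisor $D$ is \emph{$l$-very ample} if $H^0(\OO(D))\to H^0(\OO_Z(D))$ is surjective for every subscheme $Z$ of length $l+1$. It is \emph{$l$-jet ample} if the same holds for every effective $0$-cycle $Z$ of weight $l+1$.
\end{definition}

The second property implies the first. An $l$-very ample divisor has degree at least $l$ on every smooth rational curve. Taking lines in the $E_i$ and lines through two of the points gives the necessary conditions
\begin{equation}\label{ineq}
m_i\ge l\quad\text{for all } i,\qquad d-m_i-m_j\ge l\quad\text{for all } i\ne j .
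\end{equation}

Besides \cite{DP}, the closest earlier results are the following. Di Rocco \cite{DR} treated del Pezzo surfaces. De Volder and Laface \cite{DL} treated $l\le1$ for points on an elliptic quartic of $\PP^3$, which is the case $n=3$ of the specialization used below. For multiplicities equal to one, Coppens \cite{Co} proved that $dH-\sum E_i$ is very ample if $d\ge3$ and $s\le\binom{n+d}{n}-2n-2$.

The Hilbert function of a complete intersection of $n-1$ quadrics in $\PP^n$ is
$$h(e)=\sum_{i=0}^{n-1}\binom{n-1}{i}(e+1-i)_+ .$$
We set
\begin{equation}\label{rho}
\rho=\rho(n,l):=\inf_{k\in\mathbb Z,\ k\ge2}\ \frac2k\,\big(h(l+k)-2l-2\big).
\end{equation}
Lemma \ref{values} shows that $\rho(n,0)=\binom{n+1}{2}$, and that $\rho(n,l)=2^n$ if $2l\ge n-2$.

\begin{theorem}[$l$-very ample and $l$-jet ample divisors]\label{main1}
Assume that $s\le\rho(n,l)$ or that
\begin{equation}\label{sum}
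2\sum_{i=1}^s m_i\le\rho(n,l)\,(d-l).
\end{equation}
Then the following are equivalent: $D$ satisfies \eqref{ineq}; $D$ is $l$-jet ample; $D$ is $l$-very ample.
\end{theorem}

\begin{theorem}[From effectivity to $l$-very ampleness]\label{main2}
Let $2l+6\le n$. Assume that $D-\sum b_iE_i$ is effective for all integers $b_i\ge0$ such that
\begin{enumerate}
\item at most $5n(l+1)^2$ of the $b_i$ are non-zero;
\item all the $b_i$ are at most $\lceil d/2\rceil+\lfloor l/3\rfloor$;
\item at most one $b_i$ exceeds $\lceil d/3\rceil+\lfloor l/3\rfloor$.
\end{enumerate}
Then $D$ is $l$-very ample if and only if it satisfies \eqref{ineq}.
\end{theorem}

The hypothesis can be checked by counting parameters.

\begin{corollary}\label{count}
There is an absolute constant $c_0$ with the following property. Let $l\ge1$, $2l+6\le n$ and $l\le m_i\le(d-l)/2$ for all $i$. Then $D$ is $l$-very ample if one of the following holds:
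\begin{align*}
\sum_{i}\binom{n+m_i-2}{n-1}&\le\Big(1-\frac{c_0}n\Big)\binom{n+d-1}{n-1},\\
\sum_{i}\binom{n+m_i-1}{n}&\le\Big(1-\frac{c_0}n-\Big(1+\frac nd\Big)^{-l/6}\Big)\binom{n+d}{n}.
\end{align*}
\end{corollary}
\begin{proof}
A point of multiplicity $d+1-g$ in $\PP^r$ has length at most $(1+r/d)^{-g}\binom{r+d}{r}$. Let the $b_i$ be as in Theorem \ref{main2}, with $b_1$ the largest, and write $m_i+b_i=d+1-g_i$. Then $g_1>l/6$. For $i\ne1$ we have $g_i\ge(d+5)/6$, because $\lfloor l/3\rfloor\le(l-1)/2$. Since $d\ge3l$, this gives $g_i\ge\max\{2,d/6\}$.

For $r\in\{n-1,n\}$ we have
$$5n(l+1)^2(1+r/d)^{-\max\{2,d/6\}}=O(1/n).$$
Indeed, $l<8$ if $d<24$, and $(1+r/d)^{d/6}\ge(1+r/24)^4$ otherwise. Under the second inequality there are thus fewer conditions than coefficients, so $D-\sum b_iE_i$ is effective. Under the first, the same count in $\PP^{n-1}$ produces a suitable cone with vertex $p_1$.
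\end{proof}

The next two examples show that both bounds of Theorem \ref{main1} are sharp for $l=0$ and for $2l\ge n-2$.

\begin{example}\label{ex0}
Let $s\ge t:=\binom{n+1}{2}+1$ and $D=2H-E_1-\dots-E_t$. Then $h^0(D)=n$ and $D^n=2^n-t>0$, so $D$ is not globally generated. For $n=3$ and $s=7$ this divisor satisfies $\sum m_i\le nd+b_0$, so it has to be excluded from the statement of \cite[Theorem 2.2]{DP}.
\end{example}

\begin{example}\label{ex1}
Let $s>2^n$ and $D=(2m+l)H-m\sum E_i$ with $m$ large. Then \eqref{ineq} holds, but $D^n<0$, so $D$ is not nef.
\end{example}

\subsection{Some technical lemmas}

\begin{lemma}\label{values}
We have $\rho(n,l)\le2^n$, with equality if $2l\ge n-2$. Moreover $\rho(n,0)=\binom{n+1}{2}$, and $\rho(n,l)\ge\sum_{i=0}^{l+2}\binom ni$ for $l\ge1$.
\end{lemma}
\begin{proof}
We have $h(e)\ge2^{n-2}(2e-n+3)$, with equality for large $e$. Setting $u=2l-n+3$, we get
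$$h(l+k)-2l-2\ge2^{n-1}k+(2^{n-2}-1)u-(n-1),$$
with equality for large $k$. If $u\ge1$, then $(2^{n-2}-1)u\ge n-1$; for $n=3$ note that $u$ is even. This proves the first assertion.

The difference $h'(e):=h(e)-h(e-1)=\sum_{i\le e}\binom{n-1}{i}$ is non-decreasing. The value of $\rho(n,0)$ follows from $h(2)-2=\binom{n+1}{2}\le2h'(2)$. If $l\ge1$, then $h(l)\ge1+ln\ge2l+2$. Hence $\rho\ge h'(l+1)+h'(l+2)=\sum_{i\le l+2}\binom ni$.
\end{proof}

Fix a smooth complete intersection $C\subset\PP^n$ of quadrics $Q_1,\dots,Q_{n-1}$ defined over $\overline\QQ$. It is irreducible, non-degenerate and projectively normal. It has degree $2^{n-1}$, and $K_C=\OO_C(n-3)$.

\begin{lemma}\label{curve}
Let $(q_1,\dots,q_s)\in C^s$ be generic over $\overline\QQ$. Let $e\ge l+2$ and $a_i\ge0$ be integers with $a_i+a_j\le e-l$ for $i\ne j$ and $2\sum a_i\le\rho\,(e-l)$. Then for every effective divisor $\Gamma$ of degree at most $l+1$ on $C$, the divisor $\sum a_iq_i+\Gamma$ of $C$ is $e$-independent.
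\end{lemma}
\begin{proof}
Suppose that $l\ge n-2$. As $\rho\le2^n$, the bundle $\OO_C(e)(-\sum a_iq_i-\Gamma)$ has degree at least $l(2^{n-1}-1)-1>(n-3)2^{n-1}$. So it is non-special, and the lemma follows.

Now let $l\le n-3$. Write $\sum a_iq_i+\Gamma=\sum b_iq_i+\Gamma'$, where $\Gamma'$ has degree $\gamma$ and avoids the $q_i$. By \eqref{rho}, $\sum b_i+2\gamma\le h(e)$. A linear series on a complex curve is unramified at a generic point. Imposing the points one at a time, we see that
\begin{equation}\label{wronski}
\sum_i b_iq_i+\sum_{i\in J}q_i\ \text{ is $e$-independent whenever } |J|\le2\gamma .
\end{equation}
Since $\gamma\le e+1$, the divisor $\Gamma'$ is also $e$-independent. So if the lemma fails, there is a relation $0\ne v=\sum v_i$ between linear functionals on forms of degree $e$, where $v$ factors through $\Gamma'$ and $v_i$ through $b_iq_i$. Let $I=\{i:v_i\ne0\}$.

Assume that $|I|\le2n$. The $q_i$ are in linearly general position, so a subspace of dimension $r\ge1$ contains at most $2r$ of the $q_i$ with $i\in I$. The cycle $\sum_{i\in I}a_iq_i+\Gamma$ has weight at most $r(e-l)+l+1\le re+1$ on it. By Theorem \ref{segre} this cycle is $e$-independent in $\PP^n$, which contradicts the relation.

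Hence we can choose $J\subset I$ with $|J|=2\gamma$. The point $[v]$ lies on the $\gamma$th secant variety of the $e$th Veronese image of $C$. This variety is defined over $\overline\QQ$ and has dimension at most $2\gamma-1$. Scale $v$ so that one of its coordinates is $1$. The field $K=\overline\QQ(v,\ q_i:i\notin J)$ then has transcendence degree less than $s$.

Let $z\in\overline\QQ(C)$ be non-constant. It is a local coordinate at each $q_i$. For some $j\in J$ the number $z(q_j)$ is transcendental over $K$, so there is a $K$-derivation $\partial$ of $\CC$ with $\partial z(q_j)\ne0$. For a form $F$ with rational coefficients, put $f=(F/x_0^e)|_C$. The relation reads
$$v(F)=\sum_i\sum_{u<b_i}c_{iu}f^{(u)}(q_i),$$
where derivatives are taken with respect to $z$. Applying $\partial$ gives
$$0=\sum_i\sum_{u<b_i}(\partial c_{iu})f^{(u)}(q_i)+\sum_{i\in J}\partial z(q_i)\sum_{u<b_i}c_{iu}f^{(u+1)}(q_i).$$
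By linearity this holds for all $F$. If $u$ is the largest index with $c_{ju}\ne0$, the coefficient of $f^{(u+1)}(q_j)$ is non-zero. This contradicts \eqref{wronski}.
\end{proof}

For the last lemma let $p$ be very general and let $I$ be a set of at most $n$ indices, numbered so that $I\subseteq\{1,\dots,n\}$. Choose coordinates over $\QQ(p_i:i\in I)$ in which $p_i$ is the $i$th coordinate point for $i\in I$. Let $P_I$ be the variety of configurations $q$ of distinct points such that $q_i=p_i$ for $i\in I$ and all the spaces $\ls(\mathbf a;q)$ have minimal dimension. Let $V_I$ be the space of forms of degree $d$ with multiplicity at least $m_i$ at $p_i$ for $i\in I$. It is spanned by the monomials $x^\alpha$ with $\alpha_i\le d-m_i$ for $i\in I$.

\begin{lemma}\label{monomial}
Assume that $\ls(\mm+\mathbf b;p)\ne0$ for every $\mathbf b\ge0$ supported on $I$ whose entries are at most $d/2$, with at most one exceeding $d/3$. Then every monomial of $V_I$ occurs in some element of $\ls(\mm;p)$.
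\end{lemma}
\begin{proof}
Let $M(\mathbf a)=\sum_{q\in P_I}\ls(\mathbf a;q)$. This space is invariant under diagonal matrices, so it is spanned by monomials. Each of them occurs in an element of $\ls(\mathbf a;q)$ for $q$ in a dense open set defined over $\QQ(p_i:i\in I)$, hence for $q=p$. So we must show that $M(\mm)=V_I$.

We claim that, for $i\ne j$,
\begin{equation}\label{shift}
x_i\frac{\partial}{\partial x_j}M(\mathbf a)\subseteq
\begin{cases}M(\mathbf a-\mathbf e_i)&\text{if } i\in I,\\ M(\mathbf a)&\text{if } i\notin I.\end{cases}
\end{equation}
Let $g_t$ be the linear map that adds $tx_i$ to $x_j$. It fixes all coordinate points but the $i$th. Given $F\in\ls(\mathbf a;q)$, replace $p_k$ by $g_tp_k$ for $k\in I$, keep the other points of $q$, and extend $F$ to a holomorphic family $F_t$ with multiplicities $\mathbf a$ at these points. For small $t$ we have $F_t\circ g_t\in M(\mathbf a)$, so $\dot F_0+x_i\,\partial F/\partial x_j\in M(\mathbf a)$. By Lemma \ref{diff}, $\dot F_0$ lies in the right hand side of \eqref{shift}. This proves the claim.

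Let $x^\alpha\in V_I$. If $I=\emptyset$, then $M(\mm)\ne0$ and \eqref{shift} give $x^\alpha\in M(\mm)$. Otherwise take $k\in I$ with $\alpha_k$ maximal. Put $b_i=\alpha_i$ for $i\in I\setminus\{k\}$, and $b_i=0$ for the other $i$. By hypothesis there is $0\ne F\in\ls(\mm+\mathbf b;p)$. Let $x^\gamma$ be a monomial of $F$ with $\gamma_k$ maximal, and reset $b_k=d-m_k-\gamma_k\ge0$. Then $x^\gamma\in M(\mm+\mathbf b)$, and $(\alpha_i-\gamma_i)_+\le b_i$ for all $i\in I$. We can pass from $x^\gamma$ to $x^\alpha$ by the operators in \eqref{shift}, raising the exponent of $x_i$ exactly $(\alpha_i-\gamma_i)_+$ times. Hence $x^\alpha\in M(\mm)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
We begin with a vanishing theorem.

\begin{theorem}\label{vanishing}
Assume that $m_i\ge0$ and $d-m_i-m_j\ge l$ for all $i\ne j$, and that $s\le\rho(n,l)$ or \eqref{sum} holds. Then $\sum m_ip_i+\Gamma$ is $d$-independent for every effective $0$-cycle $\Gamma$ of weight $l+1$ on $\PP^n$.
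\end{theorem}
\begin{proof}
Averaging over pairs gives $2\sum m_i\le s(d-l)$, so \eqref{sum} holds in both cases.

The conclusion is an open condition on the points, defined over $\QQ$. Indeed, a product of ideals of diagonals defines a scheme, finite over $(\PP^n)^s\times(\PP^n)^{l+1}$, whose fibres are the schemes $\sum m_iq_i+\Gamma$. Independence fails on the support of the cokernel of the evaluation map. This set is closed, and so is its image in $(\PP^n)^s$. We may therefore replace $p$ by the points $q_i\in C$ of Lemma \ref{curve}.

Assume that $m_1\ge m_2\ge\cdots$ and put $m=m_2$. Write $Z=\sum m_iq_i+\Gamma=\sum n_xx$, and consider the filtration
$$\OO_Z\supseteq\II_C\OO_Z\supseteq\dots\supseteq\II_C^m\OO_Z\supseteq0.$$
It is enough to show that, for $0\le a\le m$, the forms $Q^\beta G$ with $|\beta|=a$ and $\deg G=d-2a$ span the $a$th graded piece. Multiplication by the $Q^\beta$ exhibits this piece as a quotient of $\bigoplus_{|\beta|=a}\OO_{Z_a}$. Here $Z_a$ is the divisor $\sum_{x\in C}(n_x-a)_+x$ of $C$ for $a<m$, and $Z_m$ is the cycle $\sum_{x\in C}(n_x-m)_+x+\sum_{x\notin C}n_xx$ on $\PP^n$. So we need $Z_a$ to be $(d-2a)$-independent.

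For $a=m$ this holds because $Z_m$ has weight at most $m_1-m+l+1\le d-2m+1$.

For $a<m$, put $e=d-2a\ge l+2$, $a_i=(m_i-a)_+$ and $\theta=1-2a/(d-l)$. We have $a_i+a_j\le a_1+a_2\le e-l$. Since $m_1+m_2\le d-l$, we get $a_1+a_2\le\theta(m_1+m_2)$. Since $2m_i\le d-l$ for $i\ge3$, we get $a_i\le\theta m_i$ for these $i$. Hence $2\sum a_i\le\theta\rho\,(d-l)=\rho\,(e-l)$. As $Z_a$ exceeds $\sum a_iq_i$ by a divisor of degree at most $l+1$, Lemma \ref{curve} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We only have to show that \eqref{ineq} implies $l$-jet ampleness. As in \cite{DP}, we restrict to the exceptional divisors. Let $Z$ be an effective $0$-cycle of weight $l+1$ on $X_s$. Let $\epsilon_i$ be its weight on $E_i$, and let $Z'$ be its part outside $\bigcup E_i$. By Theorem \ref{vanishing},
$$h^1\Big(\II_{Z'}\Big(D-\sum\epsilon_iE_i\Big)\Big)=0.$$
We pass from $\II_Z(D)$ to this sheaf by $\sum\epsilon_i$ residual sequences
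$$0\to\II_{W:E_i}(B-E_i)\to\II_W(B)\to\II_{W\cap E_i,E_i}(B)\to0.$$
In each of them $W\cap E_i$ is a cycle of weight at most $l+1$ on $E_i\cong\PP^{n-1}$, and $B|_{E_i}$ has degree at least $m_i\ge l$. So the last term has no $H^1$. It follows that $h^1(\II_Z(D))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Assume that \eqref{ineq} holds and that $D$ is not $l$-very ample. Then there are a subscheme $Z$ of length $l+1$ and a functional $\phi\ne0$ on $H^0(\OO_Z(D))$ that vanishes on $H^0(D)$.

\medskip
\emph{Step 1: reduction to the case where $Z$ meets at most three of the $E_i$.}
Choose a connected component of $Z$ on which $\phi$ is non-zero. Let $\epsilon_i$ be the length of the part of $Z$ supported on $E_i$. Set aside the exceptional divisor that meets the chosen component, if there is one, and the two others with largest $\epsilon_i$. The remaining indices form a set $T$, and $\epsilon_i\le\lfloor l/3\rfloor$ for $i\in T$.

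Sections of $D-\sum_T\epsilon_iE_i$, regarded as sections of $D$, vanish on the parts of $Z$ indexed by $T$. So we may discard these parts, replace $D$ by $D-\sum_T\epsilon_iE_i$, and replace $l$ by $l-\sum_T\epsilon_i$. The inequalities \eqref{ineq} are preserved. With $c=(n+1)(l+1)^2$, the hypothesis gives the following for the new divisor.

\begin{itemize}
\item[$(*)$] $\ls(\mm+\mathbf b;p)\ne0$ if $\mathbf b\ge0$ has at most $3c+n$ non-zero entries, all at most $\lceil d/2\rceil$, and at most one exceeding $\lceil d/3\rceil$.
\end{itemize}

\medskip
\emph{Step 2: a linear space containing $Z$.}
Call $\dim\Lambda+1$ the \emph{rank} of a linear subspace $\Lambda$. The morphism given by $|H-E_i|$ sends the part of $Z$ supported on $E_i$ into a subspace of $\PP^{n-1}$ of rank at most $\epsilon_i$. So this part lies on the strict transform of a subspace through $p_i$ of rank at most $\epsilon_i+1$. Hence $Z$ lies on the strict transform of a subspace $\Lambda$ such that, with $I=\{i:p_i\in\Lambda\}$,
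$$\operatorname{rk}\Lambda\le l+4,\qquad\operatorname{rk}\Lambda-|I|\le l+1.$$

As long as $p_j\in\langle\Lambda,p_i\rangle$ for some distinct $i,j\notin I$, replace $\Lambda$ by $\langle\Lambda,p_i\rangle$. Each replacement raises the rank by one and lowers $\operatorname{rk}\Lambda-|I|$. After $l+2$ replacements we would have $\operatorname{rk}\Lambda\le2l+6\le n$ and $|I|>\operatorname{rk}\Lambda$, contradicting linear generality. So the process stops earlier. We then have $|I|<n$, and any one or two of the points $p_i$, $i\notin I$, are linearly independent modulo $\Lambda$.

We use the notation $V_I,P_I$ of Lemma \ref{monomial}. Restriction to $Z$ followed by $\phi$ defines a functional $v$ on $V_I$ that vanishes on $\ls(\mm;p)$. It is non-zero by Theorem \ref{main1}, applied to $\max\{|I|,2\}$ of the points. The value $v(F)$ depends only on the restriction of $F$ to $\Lambda$. So $v$ is invariant under the connected group $G$ of linear automorphisms that are the identity on the vector space underlying $\Lambda$.

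In a standard affine chart, a component of $Z$ of length $\lambda$ is determined by the $n$ matrices of size $\lambda$ that give multiplication by the coordinates. The functional $\phi$ is determined by $l+1$ further numbers. Therefore $v$ is defined over an extension $K$ of $\QQ(p_i:i\in I)$ of transcendence degree at most $c$.

\medskip
\emph{Step 3: a bound on the order of vanishing.}
From now on $v$ is fixed and the configuration varies in $P_I$. For a set $J$ of at most $3c$ indices outside $I$, put $\mm_J=\mm+\lceil d/3\rceil\sum_{j\in J}\mathbf e_j$. Let $\mathfrak a_J\subseteq\OO_{P_I}$ be the ideal of the functions $q\mapsto v(F_q)$, where $F_q$ is a local section of the bundle $\ls(\mm_J;q)$. We claim that $\mathfrak a_J$ has order at most $d$ at $p$.

By $(*)$ and Lemma \ref{monomial}, some $F\in\ls(\mm_J;p)$ contains a monomial on which $v$ is non-zero. For a diagonal matrix $g$ we have $F\circ g\in\ls(\mm_J;g^{-1}p)$. So the function $g\mapsto v(F\circ g)$ belongs to the pull-back of $\mathfrak a_J$ under $g\mapsto g^{-1}p$. It is a non-zero polynomial of degree $d$, so it vanishes to order at most $d$ at the identity. This proves the claim.

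\medskip
\emph{Step 4: the choice of $J$.}
The set of $q\in P_I$ such that $v$ vanishes on $\ls(\mm;q)$ is closed, $G$-invariant and defined over $K$. Let $Y$ be an irreducible component of it through $p$. Then $Y$ is $G$-invariant, and it has codimension at most $c$ because $p$ is very general.

Let $q$ be a general point of $Y$, and let $N=T_qP_I/T_qY$. For $k\notin I$, let $N_k\subseteq N$ be the image of $T_{q_k}\PP^n$. Let $R$ be a set of at most two indices outside $I$. The points $q_k$, $k\in R$, are independent modulo $\Lambda$, so $G$ moves them freely and $T_qY$ surjects onto $\bigoplus_{k\in R}T_{q_k}\PP^n$. Thus $N=\sum_{k\notin I\cup R}N_k$.

Choose successively disjoint sets $J_1,J_2,J_3$ of at most $c$ indices outside $I$, such that the $N_k$ with $k\in J_a$ span the same space as all the $N_k$ not used in the earlier sets. Put $J=J_1\cup J_2\cup J_3$. Every $R$ as above misses some $J_a$, and $\sum_{k\in J_a}N_k$ contains every $N_k$ with $k\notin J$. Hence
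\begin{equation}\label{span}
N=\sum_{k\in J\setminus R}N_k\qquad\text{whenever } |R|\le2 .
\end{equation}

\medskip
\emph{Step 5: differentiation.}
Since $q$ is general in $Y$, the order $r$ of $\mathfrak a_J$ at $q$ equals its order along $Y$. We have $r\ge1$ by the definition of $Y$, and $r\le d$ by Step 3. Take a local section $F$ of $\ls(\mm_J;\cdot)$ such that $v(F)$ has order exactly $r$ at $q$. As $v(F)$ vanishes to order $r$ along $Y$, its $r$th differential at $q$ is a non-zero symmetric multilinear form $\Phi$ on $N$. In particular $N\ne0$, so $|J|\ge3$.

We choose tangent vectors $\xi_u\in T_{q_{k_u}}\PP^n$ with $k_u\in J$, for $u=1,\dots,r$ in turn, so that $\Phi(\xi_1,\dots,\xi_u,\cdot,\dots,\cdot)\ne0$. By \eqref{span}, we can require $k_u$ to differ from the two indices of $J$ used most often so far, with ties broken arbitrarily. Then $k_u$ has been used at most $(u-1)/3$ times before. So in the end no index is used more than $\lceil d/3\rceil$ times.

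By Lemma \ref{diff}, the form $F'=(\partial_{\xi_1}\cdots\partial_{\xi_r}F)(q)$ lies in $\ls(\mm;q)$. But $v(F')=\Phi(\xi_1,\dots,\xi_r)\ne0$, which contradicts $q\in Y$. \qed

\section{The optimal number of points}\label{optimal}

Let $\sigma(n,l)$ be the largest $s$ such that every divisor on $X_s$ satisfying \eqref{ineq} is $l$-very ample. Our lower bounds establish this property for all smaller $s$ as well.

\begin{theorem}\label{threshold}
Let $n\ge3$.
\begin{enumerate}
\item $\sigma(n,0)=\binom{n+1}{2}$.
\item $\sigma(n,l)=2^n$ if $2l\ge n-2$.
\item There is a sequence $\varepsilon_n\to0$ such that, for all $l\ge1$,
$$(1-\varepsilon_n)\min\{\tau(n,l),2^{n-1}\}\le\sigma(n,l)\le(1+\varepsilon_n)\,\tau(n,l).$$
\end{enumerate}
\end{theorem}

Parts (1) and (2) follow from Theorem \ref{main1}, Lemma \ref{values} and Examples \ref{ex0} and \ref{ex1}. The rest of the section proves (3). All asymptotic notation refers to $n\to\infty$ and is uniform in the other parameters.

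\subsection{The parameter count}
For $m\ge l\ge1$ and $d=2m+l\le3m$, put
$$\tau_m:=\frac{\binom{n+d}{n}}{\binom{n+m-1}{n}}=\prod_{j=m}^{d}\Big(1+\frac nj\Big)=\prod_{j=1}^n\frac{d+j}{m-1+j},$$
so that $\tau=\tau(n,l)=\inf_m\tau_m$. We record three estimates.

If $m\le n/25$, then $\tau_{m+1}/\tau_m\ge(1+\frac n{5m})^2/(1+\frac nm)\ge1$.

If $m\ge n/25$, each factor $(d+j)/(m-1+j)$ is at least $27/26$.

Finally, $(d+j)/(m-1+j)=2\big(1+\frac{l+2-j}{2(m-1+j)}\big)$. So $\tau=2^n$ if $l\ge n-2$. For $l<n\le m$, expanding the logarithms gives
\begin{equation}\label{expansion}
\Big|\log\frac{\tau_m}{2^n}+\frac Am\Big|\le\frac{n^3}{m^2},\qquad A:=\frac{n(n-3-2l)}4 .
\end{equation}

These estimates make Theorem \ref{threshold}(3) explicit.

\begin{corollary}
We have $\sigma(n,l)\sim\tau(n,l)$ uniformly for $2\le2l\le n-7\sqrt n$. For fixed $l\ge1$,
$$\sigma(n,l)\sim\frac{(l-1)!}{(3l)!}\,n^{2l+1}.$$
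\end{corollary}
\begin{proof}
In this range, \eqref{expansion} with $m=\lceil n^{3/2}\rceil$ gives $\tau\le2^{n-1}$ for large $n$. For fixed $l$ and large $n$, the first two estimates give $\tau=\tau_l$.
\end{proof}

\subsection{The lower bound}
If $2l\ge n-5$, then $\rho\ge2^{n-1}$ by Lemma \ref{values}, and Theorem \ref{main1} applies. So let $2l+6\le n$.

Let $D$ satisfy \eqref{ineq}, with $m_1\ge m_2\ge\cdots$, and put $m=m_2$. Adding a globally generated divisor preserves $l$-very ampleness. After subtracting multiples of $H-E_1$ and $H$, we may therefore assume that $m_1=m$ and $d=2m+l$. By Corollary \ref{count}, $D$ is $l$-very ample if $s$ is at most one of
$$s_m'=\Big(1-\frac{c_0}n\Big)\frac{n+m-1}{n+d}\,\tau_m,\qquad s_m''=\Big(1-\frac{c_0}n-\Big(1+\frac nd\Big)^{-l/6}\Big)\tau_m .$$
We check that one of these is at least $(1-o(1))\min\{\tau,2^{n-1}\}$.

Case (1): $m\le n^{0.9}$. Then $s_m'\sim\tau_m\ge\tau$.

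Case (2): $m>n^{0.9}$ and $l\le n^{0.8}$. For large $n$ we have $4s_m'\ge\tau_m\ge(1+\frac n{3m})^m\ge\exp(n^{0.9})$. This is far larger than $(n+1)^{2l+1}\ge\tau_l\ge\tau$.

Case (3): $m\le n^{1.7}$ and $l>n^{0.8}$. Then $s_m''\sim\tau_m\ge\tau$.

Case (4): $m>n^{1.7}$. Then $s_m'\sim\tau_m/2$. If $A/m\le n^{-0.05}$, then $s_m'\sim2^{n-1}$ by \eqref{expansion}. Otherwise \eqref{expansion} shows that $\tau_m/\tau_{m'}\to\infty$ for $m'=\lceil n^{1.6}\rceil$, so $s_m'\ge\tau$ for large $n$.

\subsection{The upper bound}
A divisor of negative virtual dimension can still be effective, so the upper bound needs an argument. Since $\sigma\le2^n$, the estimates above allow us to assume $l<n$ and to ignore $m>n^3$ and $l<m\le n/25$. It remains to prove the following.

\begin{proposition}
Let $m\ge l\ge1$, with either $m=l\le n/25$ or $n/25\le m\le n^3$. If $(2m+l)H-m\sum E_i$ is effective on $X_s$, then $s\le(1+o(1))\tau_m$.
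\end{proposition}
\begin{proof}
Put $d=2m+l$, $k=m-1$, $N=\binom{n+d}{n}$ and $w=\binom{n+k}{n}$, so that $\tau_m=N/w$. Let $L_t$ be the space of forms of degree $d$ with multiplicity at least $m$ at $t$ very general points, and let $\delta_t=\dim L_t-\dim L_{t+1}$.

Let $\GG_t$ be the set of leading monomials of $L_t$ for the lexicographic order with $x_0>\dots>x_n$. Then $\GG_t\supseteq\GG_{t+1}$. As the points are very general, $\GG_t$ spans the generic initial space of $L_t$. By Galligo's theorem \cite[Theorems 15.20 and 15.23]{Ei} it is \emph{Borel}, that is, closed under replacing a factor $x_j$ by $x_i$ with $i<j$.

Placing the next point at $(1:0:\dots:0)$ shows that $\delta_t$ is the number of elements of $\GG_t$ divisible by $x_0^{d-k}$. So $\delta_t$ is non-increasing, and
\begin{equation}\label{budget}
(t+1)\delta_t\le N .
\end{equation}
We need two further facts.

\smallskip
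(a) \emph{If $\dim L_t\ge\binom{x+d}{d}$ for an integer $x\ge0$, then $\delta_t\ge\binom{x+k}{k}$.}

By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, a set of $\binom{x+d}{d}$ monomials of degree $d$ has at least $\binom{x+k}{k}$ divisors of degree $k$. If $f$ is such a divisor for $\GG_t$, then $x_0^{d-k}f\in\GG_t$ because $\GG_t$ is Borel.

\smallskip
(b) \emph{Let $u$ be a monomial of degree $d-b$ in $x_0,\dots,x_{n-r}$. Let $U$ be the set of its products with the monomials of degree $b$ in the last $r$ variables. If $\GG_{t+|U|}$ meets $U$, then $\GG_t\supseteq U$.}

This is the stationarity argument of \cite{Ad,Ne,BC}, applied to a subquotient. The set $U$ is an interval for the order. Let $B_j\subseteq\CC[x_{n-r+1},\dots,x_n]_b$ consist of the coefficients of $u$ in those forms of $L_j$ that have no monomial above $U$. Then $\dim B_j=|\GG_j\cap U|$ and $B_t\supseteq\dots\supseteq B_{t+|U|}\ne0$. So $B_j=B_{j+1}\ne0$ for some $j\ge t$. The subspace $B_{j+1}$ is a symmetric rational function of $p_1,\dots,p_{j+1}$ that does not depend on $p_{j+1}$. It is therefore constant, hence invariant under $\mathrm{GL}_r$, hence the whole space.

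\smallskip
Case (1): $m=l\le n/25$. Since $L_s\ne0$, the set $\GG_{s-1}$ contains a monomial of degree greater than $k$ in $x_1,\dots,x_n$. Being Borel, it contains one of degree exactly $k$ in these variables. If $s>w$, then (b) with $r=n$ and the Borel property give $\delta_{s-1-w}=w$. So $s\le\tau_l+w$ by \eqref{budget}. With $z=(n+l)/l\ge26$ we have $w\le(\mathrm ez)^{l-1}$ and $\tau_l\ge(z/3)^{2l+1}$. Hence
$$w/\tau_l\le(9\mathrm e/z)^{l-1}(3/z)^3=o(1),$$
because $9\mathrm e<26$ and $lz\to\infty$.

\smallskip
Case (2): $n/25\le m\le n^3$. Here $\tau_m\ge(27/26)^n$, and we may assume that $s\ge\tau_m$. Put $y=n-\lceil\log^2n\rceil$. By (a), the number of $t$ with $0<\dim L_t<\binom{y+d}{d}$ is at most
$$\sum_{x=1}^y\binom{x+d}{d}\Big/\binom{x-1+k}{k}\le nm\Big(\frac{26}{27}\Big)^{n-y}\tau_m=o(\tau_m).$$
So there is $s'=s-o(\tau_m)$ with
\begin{equation}\label{dense}
|\GG_{s'}|\ge\binom{y+d}{d}\ge N(d+1)^{y-n}\ge N\exp(-O(\log^3n)).
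\end{equation}

Put $r=\lceil\sqrt n\rceil$. Call a monomial of degree $e$ \emph{balanced} if, for all $r\le a\le n$, its degree in the last $a$ variables lies between $0.9\,ae/n$ and $1.1\,ae/n$. For $e\ge n/26$ and large $n$, the proportion of unbalanced monomials is at most $\exp(-c_1\sqrt n)$, for an absolute constant $c_1>0$.

To see this, encode a monomial as a word with $e$ stars and $n$ bars. Its degree in the last $a$ variables is at most $z$ exactly when the last $a+z$ letters contain at least $a$ bars. For $z=\lfloor(1\pm0.1)ae/n\rfloor$, the expected number of bars among these letters differs from $a$ by at least $a/300$; the case $z\ge e$ needs no estimate. Chernoff's bound, which holds for sampling without replacement \cite[Theorems 1 and 4]{Ho}, gives the assertion after summing over $a$.

By \eqref{dense}, $\GG_{s'}$ contains a balanced monomial. Write it as $uu'$, where $u'$ is its part in the last $r$ variables, of degree $b$. By (b), $ux_n^b\in\GG_{s''}$, where $s''=s'-(d+1)^r=s-o(\tau_m)$.

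For every $1\le a\le n$, the degree of $ux_n^b$ in the last $a$ variables is at least $0.9\max\{a,r\}d/n$. If $f$ is balanced of degree $k$, the degree of $x_0^{d-k}f$ in these variables is at most $1.1\max\{a,r\}k/n$, which is smaller. Since $\GG_{s''}$ is Borel, it contains every such $x_0^{d-k}f$. Thus $\delta_{s''}\ge(1-o(1))w$, and \eqref{budget} gives $s''\le(1+o(1))\tau_m$.
\end{proof}

This completes the proof of Theorem \ref{threshold}.

\section{Other positivity properties of divisors on $X_s$}\label{other}

The following statements extend results obtained in \cite[Section 3]{DP} for $s\le2n$.

\subsection{Nefness, semi-ampleness and ampleness}

\begin{corollary}
\begin{enumerate}
\item Every nef divisor on $X_s$ is globally generated if and only if $s\le\binom{n+1}{2}$.
\item If $s\le(n^3+5n+6)/6$, every ample divisor on $X_s$ is very ample.
\item If $s<2^{n-1}-5n(5/3)^{n-1}$, every nef divisor on $X_s$ is semi-ample.
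\end{enumerate}
\end{corollary}
\begin{proof}
Nef and ample divisors satisfy \eqref{ineq} with $l=0$ and $l=1$ respectively. So Theorem \ref{main1} and Lemma \ref{values} give (2) and sufficiency in (1). For necessity, the divisor of Example \ref{ex0} is nef, since it involves at most $2^n$ points \cite{CLO,DP}.

In (3) the bound forces $n\ge6$. After subtracting multiples of $H$ and $H-E_1$, we may assume that $m_i\le d/2$ for all $i$. Since $s\,2^{1-n}+5n(5/6)^{n-1}<1$, counting cones as in Corollary \ref{count} shows that large multiples of $D$ satisfy the hypothesis of Theorem \ref{main2} with $l=0$.
\end{proof}

\subsection{Fujita's conjectures}
A proof of the freeness conjecture for all smooth projective varieties has been announced in \cite{OA}. On $X_s$ we obtain both the freeness and the very ampleness conjecture, in a stronger form.

\begin{proposition}
Let $s\le2^n$, let $A$ be an ample divisor on $X_s$, and let $t\ge n-1$. Then $K_{X_s}+tA$ is $(t-n+1)$-jet ample.
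\end{proposition}
\begin{proof}
The divisor $D=K_{X_s}+tA$ has $m_i\ge t-n+1$ and $d-m_i-m_j\ge t+n-3$. By Lemma \ref{values}, $\rho(n,t+n-3)=2^n$. So the conclusion of Theorem \ref{vanishing} holds for $l=t+n-3$, and hence for $l=t-n+1$. The proof of Theorem \ref{main1} now applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} B. \AA dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988).

\bibitem{BFS} M. Beltrametti, P. Francia and A. J. Sommese, \emph{On Reider's method and higher order embeddings}, Duke Math. J. 58 (1989).

\bibitem{BC} A. T. Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Co} M. Coppens, \emph{Very ample linear systems on blowings-up at general points of projective spaces}, Canad. Math. Bull. 45 (2002).

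\bibitem{CLO} I. Coskun, J. Lesieutre and J. C. Ottem, \emph{Effective cones of cycles on blow-ups of projective space}, Algebra Number Theory 10 (2016); arXiv:1603.04808.

\bibitem{DL} C. De Volder and A. Laface, \emph{A note on the very ampleness of complete linear systems on blowings-up of $\PP^3$}, in: Projective varieties with unexpected properties, de Gruyter, 2005.

\bibitem{DR} S. Di Rocco, \emph{$k$-very ample line bundles on del Pezzo surfaces}, Math. Nachr. 179 (1996).

\bibitem{DP} O. Dumitrescu and E. Postinghel, \emph{Positivity of divisors on blown-up projective spaces, I}, arXiv:1506.04726.

\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).

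\bibitem{NT} U. Nagel and B. Trok, \emph{Segre's regularity bound for fat point schemes}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020); arXiv:1611.06279.

\bibitem{Ne} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017).

\bibitem{OA} OpenAI, \emph{Fujita's freeness conjecture}, preprint, 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
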